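\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\tW}{\widetilde W}
\newcommand{\tB}{\widetilde B_W}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
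\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Affine Springer fibers for polar representations]
{Euler Characteristics of Affine Springer Fibers for Stable Polar Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G|V$ be a stable polar representation with finite generic stabilizer,
satisfying the hypotheses of Grinberg, Vilonen and Xue. Every GIT stable grading
of a semisimple Lie algebra gives an example. We prove that the Euler
characteristic of the affine Springer fiber of a regular semisimple loop with
integral invariants is an intersection number of Lefschetz thimbles, determined
by the braid of the loop. We deduce a formula of Oblomkov--Shende type, with an
endoscopic refinement, in terms of traces on Hecke algebras of complex reflection
groups. The main step is a fixed point formula that holds for stable loops in any
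representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Grinberg, Vilonen and Xue \cite{GVX} describe the nearby cycle sheaves of a
stable polar representation by Hecke algebras of complex reflection groups. We
show that the same Hecke algebras compute the Euler characteristics of the affine
Springer fibers of the representation, when its generic stabilizer is finite.
These fibers are projective varieties, in general singular and reducible, and
their analogs over finite fields count orbital integrals.

\subsection{The main result}

Let $G|V$ be a stable polar representation in the sense of \cite{DK}, with Cartan
subspace $C$, Weyl group $W$ and quotient map $f:V\to Q=C/W$. We impose the
hypotheses of \cite{GVX}, and we assume that $I=Z_G(C)$ is finite. This covers all
GIT stable gradings, among them the split symmetric pairs and the action of $SL_9$
on $\Lambda^3\bC^9$, for which $W=G_{32}$.

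Put $\cO=\bC[[t]]$ and $F=\bC((t))$. Let $\gamma\in V(F)$ be regular semisimple,
with $f(\gamma)\in Q(\cO)$. Its affine Springer fiber is
\[
\Sp_\gamma=\{\,g\in G(\cO)\bs G(F)\mid g\gamma\in V(\cO)\,\}.
\]
Restricting $\gamma$ to a small circle gives a conjugacy class $b_\gamma$ in an
extension $\tB$ of the braid group $B_W$ by $I$. The group $\tB$ acts by monodromy
on a relative homology group, which contains the Morse groups of the nearby cycle
sheaves $P_\chi$ of \cite{GVX}. For $b\in\tB$, let $\Theta(b)$ be the intersection
number of the $b$-translate of a distinguished Lefschetz thimble with an opposite
thimble. Writing $\Eu$ for the Euler characteristic, the first part of Theorem
\ref{thm-main} states that
\begin{equation}\label{eq-intro-1}
\Eu(\Sp_\gamma)=\Theta(b_\gamma).
\end{equation}
The loop $\gamma$ need not be homogeneous or equivalued.

The second part evaluates $\Theta$ algebraically. An arc $a$ in $Q$ has a braid
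$\beta\in B_W$, with image $w\in W$. Up to $G(F)$, the loops over $a$ are certain
loops $\gamma_n$, indexed by the lifts $n\in N_G(C)$ of $w$. We prove that
\begin{equation}\label{eq-intro-2}
\sum_{n}\Eu(\Sp_{\gamma_n})=\tr(\beta).
\end{equation}
Here $\beta$ is viewed in the Hecke algebra attached to the sheaf $P_1$. This
algebra has a basis given by straight segments in $C$, and $\tr$ is the
coefficient of the identity.

More generally, we may weight the sum by a character $\chi$ of $I$. The weighted
sum vanishes unless $w$ lies in the reflection subgroup $W_\chi^0$ of \cite{GVX}.
If it does, the sum is a character of $\beta$ times a trace on the Hecke algebra
of $W_\chi^0$. Thus the weighted sums depend only on $W^0_\chi\subset W$ and on
data of rank one. This is a fundamental lemma at the level of Euler
characteristics. When $I$ is abelian, it determines each $\Eu(\Sp_\gamma)$.

The proof uses the polar decomposition $G=G_+K$, where $K$ is a compact form and
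$G_+$ is the set of positive elements. For a $K$-equivariant map $S:G\to G$, we
count with signs the cosets $Kg$ such that $S(g)\in G_+g$. Taking $S$ to be a
perturbed monodromy of $\gamma$, we compute this count in two ways. On an
equivariant resolution, it equals $\Eu(\Sp_\gamma)$. This is Theorem
\ref{thm-index}, which does not require $V$ to be polar. In the flat metric of a
polar representation, it equals $\Theta(b_\gamma)$, because $G_+$ is the thimble
and parallel transport moves points by a bounded distance.

\subsection{Motivation and relationship to prior work}

Oblomkov and Shende \cite{OS} conjectured, and Maulik \cite{Ma} proved, that the
Euler characteristics of the Hilbert schemes of a plane curve germ are encoded by
the HOMFLY polynomial of its link. This connects affine Springer fibers of
$\mathfrak{gl}_n$ with traces on the Hecke algebra of $S_n$. Trinh \cite{Tr}
proposed extensions to other reductive Lie algebras, and Kivinen and Tsai
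\cite{KT} computed orbital integrals for $\mathfrak{gl}_n$ from the data of the
link. These works concern the adjoint representation and real reflection groups.

Affine Springer fibers of general representations were introduced by Goresky,
Kottwitz and MacPherson \cite{GKM}, who related the equivalued ones to Hessenberg
varieties. For symmetric spaces they occur in relative endoscopy; see the recent
work of Hameister and Leslie \cite{HL}. The Hecke algebras of \cite{Gr,GVX} were
developed for a different purpose, the construction of character sheaves, and are
computed for stable gradings in \cite{VX,X}. To our knowledge, no formula such as
\eqref{eq-intro-1} or \eqref{eq-intro-2} has appeared for graded Lie algebras.

Several ideas in the proof have precedents. For a torus, \eqref{eq-intro-1}
identifies the lattice points of a polytope with the intersections of the positive
real locus and its twist. This is the picture in Abouzaid's work on toric mirror
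symmetry \cite{Ab}. The model of monodromy on a resolution is A'Campo's \cite{AC},
and we write it using ratios of logarithms, as in \cite{FP}. Theorem
\ref{thm-index} is analogous to the formulas of Denef--Loeser \cite{DL} and
Nicaise--Sebag \cite{NS}, which express Lefschetz numbers through arcs. In our
setting both sides of those formulas vanish, because $K$ acts freely. The count
described above is the substitute that sees the quotient by $G(\cO)$.

\subsection{Contents of this paper}

Section \ref{sec-statement} gives the definitions and states the theorem. Section
\ref{sec-prelim} bounds parallel transport and interprets $\Theta$ as a fixed
point index. Section \ref{sec-index} proves the fixed point formula, and Section
\ref{sec-segments} studies thimbles transported along segments. The proof is
assembled in Section \ref{sec-proof}. Section \ref{sec-examples} works out rank
one and the split symmetric pairs.

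\section{Statement of the main theorem}\label{sec-statement}

\subsection{The representation and its braid group}

Let $G$ be connected and reductive over $\bC$, of dimension $d$. We assume the
hypotheses of \cite[Theorem 2.23]{GVX}: the representation $G|V$ is polar and
stable of positive rank, it is visible or of rank one, it satisfies the locality
assumption, and it admits a regular splitting. We also assume that $I=Z_G(C)$ is
finite.

We use the following facts from \cite[Section 2]{GVX}. There are a compact form
$K\subset G$ and a $K$-invariant Hermitian product $\langle\ ,\ \rangle$ on $V$,
linear in the first variable, such that every vector of $C$ has minimal length in
its $G$-orbit. Let $C^{reg}$ be the complement of the reflection hyperplanes, and
put $Q^{reg}=C^{reg}/W$ and $V^{rs}=f^{-1}(Q^{reg})$. For $c\in C^{reg}$ we have
$\Lg\cdot c=C^\perp$. The group $\tW=N_G(C)$ is a finite subgroup of $K$, with
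$\tW/I=W$. The map
\[
G\times C^{reg}\to V^{rs},\qquad (g,c)\mapsto gc,
\]
is a covering with group $\tW$, acting by $n(g,c)=(gn^{-1},nc)$. The points of
$V^{rs}$ are \emph{stable vectors}: their orbits are closed and their stabilizers
are finite. Recall that $G$ acts properly on the set of stable vectors
\cite{MFK}.

Fix $c_0\in C^{reg}$. An element of $B_W=\pi_1(Q^{reg})$ over $w\in W$ is a
homotopy class of paths $\beta$ in $C^{reg}$ from $c_0$ to $w^{-1}c_0$. An element
of $\tB=\pi_1^G(V^{rs})$ is a pair $(n,\beta)$, where $n\in\tW$ lifts $w$. We fix
a regular splitting $\tilde r:B_W\to\tB$ and write
$\tilde r(\beta)=(r(\beta),\beta)$.

\subsection{Loops and their braids}

Let $\gamma\in V(F)$ satisfy $f(\gamma)\in Q(\cO)\cap Q^{reg}(F)$. If $\gamma$ is
a Laurent polynomial, a small counter-clockwise circle maps to a loop in
$V^{rs}$. We write $b_\gamma$ for its conjugacy class in $\tB$. The next
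proposition, proved in Section \ref{sec-prelim}, extends this to all $\gamma$.

\begin{prop}\label{prop-truncate}
The fiber $\Sp_\gamma$ is a projective variety, possibly empty. All sufficiently
long truncations $\gamma'$ of $\gamma$ satisfy $\Sp_{\gamma'}=\Sp_\gamma$ and have
the same class $b_{\gamma'}$.
\end{prop}

Let $a\in Q(\cO)\cap Q^{reg}(F)$. Put $e=|\tW|$, $t=s^e$ and
$\zeta=\exp(2\pi\bi/e)$. Lift $a$ to $c\in C\otimes\bC[[s]]$, and define $w\in W$
by $c(\zeta s)=w^{-1}c(s)$. Apply a long truncation of $c$ to a small circular arc
from $\epsilon$ to $\zeta\epsilon$, and move the basepoint to $c_0$. This gives
the \emph{braid} $\beta\in B_W$ of $a$, which lies over $w$.

For each lift $n\in\tW$ of $w$, choose a cocharacter $\lambda_n$ of $G$ with
$\lambda_n(\zeta)=n$, and put
\begin{equation}\label{eq-gamma-n}
\gamma_n=\lambda_n(s)\,c(s)\in V(F).
\end{equation}
Then $f(\gamma_n)=a$, and $b_{\gamma_n}$ is the class of $(n,\beta)$. Every
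$\gamma$ over $a$ is $G(F)$-conjugate to some $\gamma_n$. Indeed, write
$\gamma=hc$ over $\bar F$. The standard generator of the Galois group sends $h$ to
$hn$ for some $n$, and then $h\lambda_n^{-1}\in G(F)$.

\subsection{The intersection number $\Theta$}

Call a tangent vector to $V^{rs}$ \emph{horizontal} if it is orthogonal to the
$G$-orbit. This defines a connection on $G\times C^{reg}\to C^{reg}$, invariant
under $K$ and $\tW$.

\begin{prop}\label{prop-length}
Parallel transport along a path in $C^{reg}$ is defined on all of $G$. It moves
the vector $gc\in V$ by at most the length of the path, and it preserves the
section $g=1$.
\end{prop}

Let $l=\langle\,\cdot\,,c_0\rangle$. For $c\in C^{reg}$, put
\[
M(c)=H_d\big(G,\{g\mid \Re l(gc)\ge\xi_0\};\bC\big),\qquad \xi_0\gg0 .
\]
By \cite[Section 4]{GVX}, the critical points of $g\mapsto l(gc)$ are the elements
of $\tW$, they are non-degenerate, and there are no critical points at infinity.
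In particular, any $\xi_0$ above the real parts of the critical values may be
used. Parallel transport makes the groups $M(c)$ into a $\tW$-equivariant local
system, so $\tB$ acts on $M(c_0)$.

Let $\Lk$ be the Lie algebra of $K$, and put $\Lp=\bi\Lk$ and $G_+=\exp\Lp$. Let
$\kappa:G\to K$ be the unitary part of the polar decomposition, so that
$G_+=\kappa^{-1}(1)$. Orient $G_+$ and $K$ so that the map $\Lp\to\Lk$,
$A\mapsto-\bi A$, preserves orientation. For $p\in G_+$ we have
\begin{equation}\label{eq-thimble}
l(pc_0)=|p^{1/2}c_0|^2\ge|c_0|^2 .
\end{equation}
This function is proper on $G_+$. It is strictly convex along one-parameter
subgroups, with a non-degenerate minimum at $1$. Its sublevel discs therefore
define a class $u_0\in M(c_0)$, the thimble of the critical point $1$.

By \eqref{eq-thimble}, the function $g\mapsto\Re l(-gc_0)$ is negative on $G_+$.
So intersection with $G_+$ is a linear form $u^\vee$ on $M(-c_0)$; its value on a
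relative cycle is the local degree of $\kappa$ over $1\in K$. Let
$\varpi:M(c_0)\to M(-c_0)$ be transport along $\exp(\pi\bi\theta)c_0$, for
$0\le\theta\le1$. We define
\[
\Theta(b)=u^\vee(\varpi\,b\,u_0)\in\bZ,\qquad b\in\tB .
\]

\begin{prop}\label{prop-class}
The function $\Theta$ is invariant under conjugation and under change of the
basepoint $c_0$.
\end{prop}

Propositions \ref{prop-length} and \ref{prop-class} are proved in Section
\ref{sec-prelim}.

\subsection{The Hecke algebra and its trace}\label{subsec-hecke}

Let $\chi:I\to\bC^*$ be a character. Let $W_\chi\subset W$ be its stabilizer, and
let $W_\chi^0$ be generated by the reflections in $W_\chi$. Write $B^\chi$ and
$B^{\chi,0}$ for their preimages in $B_W$. Forgetting the hyperplanes that do not
belong to $W_\chi^0$ gives a surjection $\varphi:B^{\chi,0}\to B_{W_\chi^0}$.

Put $\pi_\chi=|I|^{-1}\sum_{x\in I}\chi(x)x$. Decomposing homology along the
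covering $G\to Gc_0$ identifies $\pi_\chi M(c_0)$ with the Morse group of $P_\chi$
\cite[Lemma 4.2]{GVX}. For $\beta\in B^\chi$, the element $\tilde r(\beta)$ acts on
it by the monodromy in the family $\mu(\beta)$ of \cite[Section 5]{GVX}.

For a reflection hyperplane $\alpha$, let $n_\alpha$ be the order of its pointwise
stabilizer $W_\alpha$, let $e_\alpha=[W_\alpha:W_\alpha\cap W_\chi]$, and let
$\sigma_\alpha$ be a counter-clockwise braid generator. We use two results of
\cite{GVX}.
\begin{enumerate}
\item[(a)] The minimal polynomial $R_{\chi,\alpha}$ of
$\mu(\sigma_\alpha^{e_\alpha})$ has degree $n_\alpha/e_\alpha$, and it can be
computed in the rank one representation attached to $\alpha$
\cite[Propositions 6.3 and 6.7]{GVX}.
\item[(b)] There is a character $\rho_\chi$ of $B^{\chi,0}$ that sends
$\sigma_\alpha^{e_\alpha}$ to $1$ if $e_\alpha<n_\alpha$, and to the root of
$R_{\chi,\alpha}$ if $e_\alpha=n_\alpha$. The representation $\rho_\chi^{-1}\mu$ of
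$B^{\chi,0}$ factors through $\varphi$ \cite[proof of Lemma 9.4]{GVX}.
\end{enumerate}
These objects are written $\bar R^\mu_{\chi,\alpha}$ and $\rho^\mu$ in \cite{GVX}.
It follows that $\rho_\chi^{-1}\mu$ is a representation of the Hecke algebra
\[
\cH_\chi=\bC[B_{W_\chi^0}]\big/
\big(R_{\chi,\alpha}(\varphi(\sigma_\alpha^{e_\alpha})):e_\alpha<n_\alpha\big).
\]
By \cite[Theorem 1.3]{Et}, we have $\dim\cH_\chi=|W_\chi^0|$.

Choose $c_1$ near $c_0$ so that, for each $w\ne1$, the broken line
\begin{equation}\label{eq-broken}
c_0\longrightarrow-w^{-1}c_1\longrightarrow-w^{-1}c_0
\end{equation}
lies in $C^{reg}$ and has length less than $2|c_0|$. A generic nearby point will
do, since $|c_0+w^{-1}c_0|<2|c_0|$. Let $\beta_w\in B_W$ be the path
\eqref{eq-broken}, followed by the clockwise scalar half-turn from $-w^{-1}c_0$ to
$w^{-1}c_0$. Put $\beta_1=1$. We call the $\beta_w$ the \emph{segment braids}.

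\begin{prop}\label{prop-basis}
The elements $\varphi(\beta_w)$, for $w\in W_\chi^0$, form a basis of $\cH_\chi$.
The coefficient of $1$ in this basis is a trace $\tr_\chi:\cH_\chi\to\bC$, which
does not depend on $c_1$.
\end{prop}

This is proved in Section \ref{sec-proof}. Note that $\tr_\chi$ is determined by
the reflection group $W^0_\chi$ and the polynomials $R_{\chi,\alpha}$.

\subsection{Statement of the theorem}

\begin{thm}\label{thm-main}
Let $G|V$ be as above.
\begin{enumerate}
\item[(i)] For every $\gamma\in V(F)$ with $f(\gamma)\in Q(\cO)\cap Q^{reg}(F)$, we
have
\[
\Eu(\Sp_\gamma)=\Theta(b_\gamma).
\]
\item[(ii)] Let $a\in Q(\cO)\cap Q^{reg}(F)$ have braid $\beta$, lying over
$w\in W$. For every character $\chi$ of $I$, we have
\[
\sum_{x\in I}\chi(x)\,\Eu\big(\Sp_{\gamma_{x\,r(\beta)}}\big)=
\begin{cases}
\rho_\chi(\beta)\,\tr_\chi(\varphi(\beta))&\text{if }w\in W_\chi^0,\\
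0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{remark}
The finiteness of $I$ excludes the adjoint representation, so the theorem does not
contain the result of \cite{Ma}. For cyclic and real reflection groups,
$\tr_\chi$ is the usual symmetrizing trace with respect to clockwise generators;
see Section \ref{sec-examples}. For other groups we do not compare it with the
canonical trace of \cite{BMM}, whose existence was recently established in
\cite{CCPP}.
\end{remark}

\section{Preliminary results}\label{sec-prelim}

\subsection{Truncation and parallel transport}

\begin{proof}[Proof of Proposition \ref{prop-truncate}]
Let $\Delta\in\bC[V]^G$ define the complement of $V^{rs}$. The map
$(g,v)\mapsto(v,gv)$ from $G\times V^{rs}$ to $V^{rs}\times V^{rs}$ is proper and
affine, hence finite. So the matrix entries of $g^{\pm1}$ are integral over
$\bC[V^{rs}\times V^{rs}]$. If $g\gamma'\in V(\cO)$, their pole orders are
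therefore bounded in terms of the valuations of $\gamma'$ and $\Delta(\gamma')$.
These valuations are constant for $\gamma'$ near $\gamma$. Hence all the
$\Sp_{\gamma'}$ are closed in one projective subvariety of the affine
Grassmannian, and they coincide once $\gamma'-\gamma$ is small enough.

On the segment joining two long truncations, the leading term of $\Delta(\gamma')$
is constant. So the corresponding small loops are freely homotopic in $V^{rs}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-length}]
The tangent space to the orbit at $gc$ is $gC^\perp$. Its orthogonal complement is
$(g^*)^{-1}C$. So the horizontal lift of $\dot c\in C$ is the orthogonal projection
of $g\dot c$ to this complement, and has the form $h=(g^*)^{-1}y$ with $y\in C$.
Since $(g^*)^{-1}\in G$ and $y$ has minimal length, we have $|y|\le|h|$. Hence
\[
|h|^2=\langle g\dot c,h\rangle=\langle\dot c,y\rangle\le|\dot c|\,|h|,
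\]
so $|h|\le|\dot c|$. The map $(g,c)\mapsto(gc,c)$ is proper over $C^{reg}$, so
horizontal lifts exist for all time. For $g=1$ we have $h=\dot c$.
\end{proof}

\subsection{A fixed point index}

Let $U\subset G$ be compact and stable under left multiplication by $K$. Let
$S:U\to G$ be continuous and $K$-equivariant. Call $g\in U$ a \emph{fixed point} of
$S$ if $S(g)\in G_+g$. This depends only on the coset $Kg$. If there are no fixed
points on $\partial U$, define $\ind(S,U)$ as the local degree over $1\in K$ of the
map
\[
U\cap G_+\to K,\qquad p\mapsto\kappa\big(S(p)p^{-1}\big).
\]
If $S$ is defined on $G$ and its fixed set is compact, we write $\ind(S)$.

The index satisfies excision, additivity and homotopy invariance. It is unchanged
if $S$ is conjugated by a right translation. Indeed, this alters the map above by
an orientation preserving diffeomorphism of $G_+\cong K\bs G$, and by conjugation
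by a null-homotopic map $G_+\to K$.

We exclude fixed points by one observation. Let $\Phi$ be a non-zero
$G$-equivariant map from $G$ to a representation with a $K$-invariant Hermitian
product. Since $G_+$ acts by positive operators,
\begin{equation}\label{eq-positive}
g\text{ is a fixed point of }S\quad\Longrightarrow\quad
\langle\Phi(Sg),\Phi(g)\rangle\in\bR_{>0}.
\end{equation}

\begin{lemma}\label{lem-hopf}
Suppose that $U$ is a manifold with corners of the same dimension as $G$. Let
$S^u:U\to G$, for $0\le u\le1$, be a smooth family of $K$-equivariant maps, with
$S^0$ the inclusion. Assume that $S^u$ has no fixed points on $\partial U$ for
$u>0$. Assume also that the velocity at $u=0$ is $-\bi Z$, where $Z$ points outward
along every face. Then $\ind(S^1,U)=\Eu(K\bs U)$.
\end{lemma}

\begin{proof}
Write $Z(p)=z(p)\cdot p$ with $z(p)\in\Lg$. As $u\to0$, the map
$u^{-1}\log\kappa(S^u(p)p^{-1})$ converges uniformly to the $\Lk$-component of
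$-\bi z(p)$. This is $-\bi$ times the $\Lp$-component of $z(p)$, which represents
the image of $Z$ on $K\bs G$. With our orientations, the claim is the
Poincar\'e--Hopf theorem.
\end{proof}

\subsection{The number $\Theta$ as an index}

Let $b=(n,\beta)\in\tB$, where $\beta:[0,1]\to C^{reg}$ has length $\lambda$ and
$|\beta|\le m$. For $0<\eta\le\pi$, define $S_\eta:G\to G$ as transport along
$\exp(\bi\eta\theta)\beta(\theta)$, followed by $g\mapsto gn^{-1}$. Proposition
\ref{prop-length} gives
\begin{equation}\label{eq-S-eta}
\big|S_\eta(g)c_0-\exp(-\bi\eta)\,gc_0\big|\le\lambda+\eta m .
\end{equation}

\begin{lemma}\label{lem-theta}
Every fixed point of $S_\eta$ satisfies $|gc_0|\le\pi(m+\lambda/\eta)$, and we have
$\ind(S_\eta)=\Theta(b)$.
\end{lemma}

\begin{proof}
The distance from $\exp(-\bi\eta)$ to $\bR_{>0}$ is at least $\eta/\pi$. So the
bound follows from \eqref{eq-S-eta} and \eqref{eq-positive}, with $\Phi(g)=gc_0$.
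In particular, $\ind(S_\eta)$ is independent of $\eta$.

Put $S=S_\pi$. The image under $S$ of a large disc in $G_+$ represents
$\varpi bu_0$. So $\Theta(b)$ and $\ind(S)$ are the local degrees of
$p\mapsto\kappa(S(p)p^{-u})$ for $u=0$ and $u=1$. It remains to bound the
preimages of $1$ uniformly for $u\in[0,1]$.

Suppose that $S(p)\in G_+p^u$. Then \eqref{eq-S-eta} gives
\[
0<\langle S(p)c_0,p^uc_0\rangle\le
-|p^{(1+u)/2}c_0|^2+(\lambda+\pi m)\,|p^uc_0|.
\]
The function $u\mapsto|p^uc_0|^2$ is convex with a minimum at $0$, so it is
non-decreasing for $u\ge0$. Hence
$|p^{1/2}c_0|\le|p^{(1+u)/2}c_0|<\lambda+\pi m$. This confines $p$ to a compact
set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-class}]
By the bound in Lemma \ref{lem-theta}, the number $\ind(S_\pi)$ is constant in
families of paths with $\beta(1)=n^{-1}\beta(0)$, where $\beta(0)$ may move.
Replacing $(n,\beta)$ by $(n_1nn_1^{-1},n_1\beta)$, for $n_1\in\tW$, conjugates
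$S_\pi$ by a right translation. These two operations generate conjugation and
change of basepoint.
\end{proof}

\section{A fixed point formula for affine Springer fibers}\label{sec-index}

In this section, $V$ is any representation of $G$, with a $K$-invariant Hermitian
product. Let $\gamma\in V[t^{\pm1}]$ be such that $\gamma(t)$ is a stable vector for
small $t\ne0$. We write $v=g\gamma(t)$ and $t=\epsilon\exp(\bi\theta)$.

Fix positive numbers $R,\Lambda,\delta,\epsilon$. Let $\xi$ be a $K$-invariant
vector field on $\{(g,t):|t|=\epsilon,\ |v|\le2R\}$ that lifts $\partial_\theta$.
Call $\xi$ \emph{admissible} if the derivative $\xi v\in V$ satisfies
\begin{equation}\label{eq-admissible}
|\xi v|\le\Lambda\delta\ \text{ everywhere},\qquad
\Im\langle\xi v,v\rangle\le-\delta\ \text{ where }|v|\ge R/2 .
\end{equation}
Let $\delta$ be small in terms of $R$ and $\Lambda$. Then the flow for time $2\pi$
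defines a map $S_\xi:U\to G$, where $U=\{g:|g\gamma(\epsilon)|\le R\}$. On a
trajectory that starts at $|v|=R$, we have
\begin{equation}\label{eq-boundary}
\Im\langle v(2\pi),v(0)\rangle\le-2\pi\delta+(2\pi\Lambda\delta)^2<0 .
\end{equation}
By \eqref{eq-positive}, the map $S_\xi$ has no fixed points on $\partial U$. The
conditions \eqref{eq-admissible} are convex, so all admissible fields have the same
index.

\begin{thm}\label{thm-index}
Choose, in this order, $R$ large, $\Lambda$ large, $\delta$ small and $\epsilon$
small. Then admissible fields $\xi$ exist, and
\[
\ind(S_\xi,U)=\Eu(\Sp_\gamma).
\]
\end{thm}

The proof occupies the rest of the section. We compute both sides on a resolution.

\subsection{The resolution and its arcs}

Let $D\subset\bC$ be a Zariski neighborhood of $0$ such that $\gamma(t)$ is stable
on $D^*=D-\{0\}$. The map $(v,t):G\times D^*\to V\times D^*$ is finite. Normalize
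$V\times D$ in $G\times D^*$, and take a log resolution by blowing up $G$-stable
centers over $t=0$ \cite[Chapter 3]{Ko}. We obtain a smooth $G$-variety $\cY$ and a
proper map $(v,t):\cY\to V\times D$, such that
\[
\cY_0=\{t=0\}=\sum_{j\in J}N_jD_j
\]
has simple normal crossings and $\cY-\cY_0=G\times D^*$. Put
\[
J_1=\{i\in J:N_i=1\},\qquad D_i^\circ=D_i-\bigcup_{j\ne i}D_j,\qquad
\cY_0^\circ=\bigsqcup_{i\in J_1}D_i^\circ .
\]
Let $\cT=T_\cY(-\log\cY_0)$ be the logarithmic tangent bundle.

\begin{lemma}\label{lem-free}
The action map $\Lk\to\cT_y$ is injective for every $y\in\cY$. For
$y\in\cY_0^\circ$, the stabilizer $G_y$ is torsion-free, and $K_y$ is trivial.
\end{lemma}

\begin{proof}
Suppose that a compact subgroup of $G$ fixes $y$ and acts trivially on the normal
line of each $D_j$ through $y$. Its fixed locus is then transverse to the stratum
of $y$, so it meets $G\times D^*$, where the action is free. Hence the subgroup is
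trivial. If $A\in\Lk$ vanishes in $\cT_y$, this applies to the closure of
$\exp(\bR A)$. If $y\in\cY_0^\circ$, it applies to every compact subgroup of $G_y$,
since $t$ is an invariant local equation of the divisor.
\end{proof}

\begin{prop}\label{prop-arcs}
We have $\Eu(\Sp_\gamma)=\sum_{i\in J_1}\Eu(K\bs D_i^\circ)$.
\end{prop}

\begin{proof}
By properness, the sections of $\cY$ over $\cO$ are the $g\in G(F)$ with
$g\gamma\in V(\cO)$. They all pass through $\cY_0^\circ$. Let $\cY_n$ be the variety
of sections modulo $t^{n+1}$ centered in $\cY_0^\circ$. It is an iterated affine
bundle over $\cY_0^\circ$, and each of its points lifts to $\cO$.

Fix an embedding $G\subset GL_N$. For some $k$, the entries of $t^kg^{\pm1}$ are
regular on $\cY$. The lattice $\cO^Ng$ is then determined by $t^kg$ modulo
$t^{2k}$. So for $n\ge2k$ we obtain a constructible surjection
$\cY_n\to\Sp_\gamma$. Its fibers are the orbits of $G_n=G(\cO/t^{n+1})$. By Lemma
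\ref{lem-free}, the stabilizers in $G_n$ are torsion-free, hence unipotent, and $K$
acts freely on $\cY_n$.

We now use the Fubini theorem for the compactly supported Euler characteristic
$\Eu_c$ of semi-algebraic sets \cite{vdD}. We have $K\bs G_n\cong\bR^{d+2nd}$, and
unipotent groups have $\Eu_c=1$. So every fiber of $K\bs\cY_n\to\Sp_\gamma$ has
$\Eu_c=(-1)^d$. Hence
\[
(-1)^d\Eu(\Sp_\gamma)=\Eu_c(K\bs\cY_n)=\Eu_c(K\bs\cY_0^\circ).
\]
Since $K\bs\cY_0^\circ$ is a manifold of real dimension $d$, the claim follows from
Poincar\'e duality.
\end{proof}

\subsection{A model for the monodromy}

Choose $R$ so that $|v|^2$ has no critical value $\ge R^2/4$ on any stratum of
$\cY_0$. We also require $K\bs(D_i^\circ\cap\{|v|\le R\})$ to be a deformation
retract of $K\bs D_i^\circ$, for each $i\in J_1$. Both conditions hold for large
$R$, by semi-algebraic triviality. We work near the compact set
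$\cY_0\cap\{|v|\le2R\}$. Constants in $O(\cdot)$ are independent of $\delta$, of
$\epsilon$, and of the homotopy parameters below. The symbol $o(1)$ refers to
$\epsilon\to0$.

Cover this compact set by finitely many charts with coordinates $(z_j,y)$, in which
$D_j=\{z_j=0\}$ and $t=\prod z_j^{N_j}$. Call $(\log z_j,y)$ a \emph{logarithmic
chart}. A $K$-invariant Hermitian metric on $\cT$ gives a \emph{logarithmic metric}
on $\cY-\cY_0$. In logarithmic charts, this metric is uniformly equivalent to the
Euclidean one, and the fibers of $t$ are locally affine hyperplanes. Smooth
functions on $\cY$, and smooth sections of $\cT$, have bounded derivatives of all
orders in these charts. We choose four further kinds of data.

\smallskip
\emph{Functions $\ell_j$.} Let $\ell_j$ be minus the logarithm of the norm of the
canonical section of $\cO_\cY(D_j)$, for a $K$-invariant metric. We normalize the
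metrics so that $\ell_j\ge1$ and $L:=\sum N_j\ell_j=-\log|t|+\mathrm{const}$. Put
$\vartheta_j=\ell_j/L$. Then
\begin{equation}\label{eq-weights}
\sum_jN_j\vartheta_j=1,\qquad\vartheta_j\exp(-\ell_j)=o(1).
\end{equation}

\emph{Maps $\Phi_m$.} The variety $\cY$ is obtained from an affine variety by
blowing up centers over $t=0$, so it has an ample divisor supported on $\cY_0$.
Hence there is a finite set of very ample divisors $m=\sum m_jD_j$ that generates
the group $\bZ^J$. For each $m$, choose a finite-dimensional $G$-stable space of
sections that embeds $\cY$ in projective space. Evaluation gives a $G$-equivariant
holomorphic map $\Phi_m$ from $\cY-\cY_0$ to the dual space, which we equip with a
$K$-invariant product. In a chart, $\Phi_m=\Phi_m^0\prod z_j^{-m_j}$, where
$\Phi_m^0$ is holomorphic and nowhere zero.

\emph{Fields $E_j$.} Let $E_j$ be a smooth $K$-invariant section of $\cT$ that
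equals $z_j\partial_{z_j}$ along $D_j$ and satisfies $d\log t(E_j)=N_j$. Such
sections exist locally, and the conditions are convex. We regard sections of $\cT$
as real vector fields. Then
\begin{equation}\label{eq-E}
E_jv,\qquad E_j\ell_j+1,\qquad E_j\ell_k\ \ (k\ne j),\qquad
\frac{E_j\Phi_m+m_j\Phi_m}{|\Phi_m|}
\end{equation}
are all $O(\exp(-\ell_j))$.

\emph{A field $H$.} Let $H$ be a smooth $K$-invariant section of $\cT$ with
$d\log t(H)=0$, such that $\Re\langle Hv,v\rangle\ge2$ where $|v|\ge R/2$. It exists
locally by the choice of $R$, and the conditions are again convex.

\smallskip
Our model field is
\[
\xi_1=\bi\sum_j\vartheta_jE_j-\bi\delta H .
\]
It lifts $\partial_\theta$. By \eqref{eq-weights} and \eqref{eq-E}, we have
$\xi_1v=-\bi\delta Hv+o(1)$. So $\xi_1$ is admissible for $\Lambda>\sup|Hv|$ and
small $\epsilon$.

For $i\in J_1$, put
\begin{gather*}
U_i=\{g\in U:\vartheta_i\ge3/4\},\qquad\omega=\sum_{j\ne i}N_j\ell_j,\\
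Z=\delta H-\sum_{j\ne i}\vartheta_j(E_j-N_jE_i).
\end{gather*}
The sets $U_i$ are disjoint, and $Z$ is tangent to the fibers of $t$. The boundary
of $U_i$ has two faces, $\omega=L/4$ and $|v|=R$. By \eqref{eq-E}, on these faces we
have, respectively,
\begin{equation}\label{eq-outward}
Z\omega=\tfrac14+O(\delta)+o(1),\qquad Z|v|^2\ge4\delta+o(1).
\end{equation}
So $Z$ points outward. Evaluating $d\omega$ and $d|v|^2$ on $H$ and $Z-\delta H$
shows that the faces are transverse. Finally, put
\[
\xi_s=\bi E_i-\bi sZ,\qquad0<s\le1 .
\]
For $s=1$ this is the model field. Let $S_s$ be the flow of $\xi_s$ for time
$2\pi$. It is defined on $U_i$, and on all of $U$ when $s=1$.

\subsection{Localization of the fixed points}

\begin{lemma}\label{lem-localize}
Let $\delta$ be small. For any $s_0\in(0,1]$ and all small $\epsilon$:
\begin{enumerate}
\item[(i)] every fixed point of $S_1$ in $U$ is interior to some $U_i$;
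\item[(ii)] for $s\in[s_0,1]$, the map $S_s$ has no fixed points on $\partial U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi_s=\bi\sum_j\vartheta_j^sE_j-\bi s\delta H$, where
$\vartheta_j^s=s\vartheta_j$ for $j\ne i$ and $\vartheta_i^s=1-s(1-\vartheta_i)$.
Along a trajectory, each $\ell_j$ changes by $O(1)$, so each $\vartheta_j^s$ changes
by $o(1)$. In both parts of the lemma, we have $\vartheta_j^s\exp(-\ell_j)=o(1)$ for
all $j$ along the trajectories in question. Integrating \eqref{eq-E} gives
\[
\Phi_m(S_sg)=\exp\Big(-2\pi\bi\sum_jm_j\vartheta_j^s(g)\Big)\Phi_m(g)
+\big(O(s\delta)+o(1)\big)|\Phi_m(g)|.
\]
Let $g$ be a fixed point. By \eqref{eq-positive}, each sum $\sum m_j\vartheta_j^s(g)$
is within $O(s\delta)+o(1)$ of an integer. The divisors $m$ generate $\bZ^J$, so the
same holds for each $\vartheta_j^s(g)$.

Take $s=1$. The $\vartheta_j$ are positive and $\sum N_j\vartheta_j=1$. So
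$\vartheta_i(g)$ is close to $1$ for some $i\in J_1$. With \eqref{eq-boundary}, this
proves (i).

On the face $\omega=L/4$ we have $\vartheta_i^s=1-s/4$, which is too far from an
integer. Along trajectories starting on the face $|v|=R$, the field $\xi_s$
satisfies \eqref{eq-admissible} with $s\delta$ in place of $\delta$, so
\eqref{eq-boundary} applies. This proves (ii).
\end{proof}

\subsection{The local indices}

The next lemma prevents a large element of $G_+$ from returning a point close to
itself.

\begin{lemma}\label{lem-small}
There is $\tau_0>0$, independent of $\epsilon$, with the following property. Let
$g\in U$ and $A\in\Lp$. If the logarithmic distance $\tau$ from $g$ to $\exp(A)g$ is
less than $\tau_0$, then $|A|=O(\tau)$.
\end{lemma}

\begin{proof}
In logarithmic charts, $\exp(A)g=g+A\cdot g+O(|A|^2)$. By Lemma \ref{lem-free} and
compactness, the ratio $|A\cdot g|/|A|$ is bounded below on $\Lp=\bi\Lk$. So there
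are $r_0,k_0>0$ such that $\tau\ge k_0|A|$ whenever $|A|\le r_0$. We must exclude
$|A|>r_0$.

A point $g'$ is logarithmically close to $g$ if and only if
$|\Phi_m(g')-\Phi_m(g)|/|\Phi_m(g)|$ is small for all $m$, uniformly in $g$ and
$\epsilon$. One direction is clear. For the other, the projective embedding shows
that $g'$ is close to $g$ in $\cY$. Then $\prod(z_j'/z_j)^{m_j}$ is close to $1$ for
each $m$, and hence so is each $z_j'/z_j$.

Diagonalizing $A$ shows that, for $0\le u\le1$,
\[
|\Phi_m(\exp(uA)g)-\Phi_m(g)|\le|\Phi_m(\exp(A)g)-\Phi_m(g)|.
\]
So if $\tau_0$ is small, the whole path $\exp(uA)g$ stays at distance less than
$k_0r_0$ from $g$. Hence $|uA|$ never equals $r_0$.
\end{proof}

\begin{lemma}\label{lem-local}
If $s_0$ is small in terms of $\delta$, and $\epsilon$ is small, then
$\ind(S_{s_0},U_i)=\Eu(K\bs U_i)$.
\end{lemma}

\begin{proof}
Near $U_i$, the field $\bi E_i$ differs by $o(1)$ from the rotation of $z_i$, which
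has period $2\pi$. Along a trajectory of $\xi_{s_0}$, the point of $\cY$ moves by
$O(s_0)+o(1)$, and so do the coefficients of $Z$. Hence, in logarithmic charts,
\[
S_{s_0}(g)=g-2\pi\bi s_0Z(g)+O(s_0^2)+o(1).
\]
Let $S^u(g)$, for $0\le u\le1$, be the short geodesic from $g$ to $S_{s_0}(g)$ in the
logarithmic metric of the fiber $t=\epsilon$. This is a smooth $K$-equivariant
family, and
\[
S^u(g)=g-2\pi\bi us_0\big(Z(g)+O(s_0)+o(1)\big).
\]

Suppose that $S^u(g)=\exp(A)g$, with $u>0$ and $A\in\Lp$. By Lemma \ref{lem-small},
we have $|A|=O(us_0)$. Comparing the two expansions shows that $Z(g)$ is within
$O(s_0)+o(1)$ of $\bi\Lp\cdot g=\Lk\cdot g$. The functions $\omega$ and $|v|^2$ are
$K$-invariant and have bounded logarithmic gradients. So both $Z\omega$ and $Z|v|^2$
are $O(s_0)+o(1)$ at $g$. For $s_0$ small in terms of $\delta$, this contradicts
\eqref{eq-outward} if $g\in\partial U_i$.

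For the same reason, $\bi$ times the initial velocity of $S^u$ points outward. Now
apply Lemma \ref{lem-hopf}.
\end{proof}

\begin{lemma}\label{lem-retract}
For small $\epsilon$, we have $\Eu(K\bs U_i)=\Eu(K\bs D_i^\circ)$.
\end{lemma}

\begin{proof}
Where $\omega>0$, put $E=\sum_{j\ne i}(\ell_j/\omega)(E_j-N_jE_i)$. This field is
smooth across $D_i^\circ$ and tangent to the fibers of $t$. By \eqref{eq-E}, both
$E\omega+1$ and $Ev$ are $O(1/\omega)+O(\exp(-\ell_i))$.

Choose $k$ large and then $\omega_0$ large. Let $\psi(\omega)$ be a cut-off function
equal to $0$ for $\omega\le\omega_0/2$ and to $1$ for $\omega\ge\omega_0$. Put
$Z'=H-k\psi(\omega)E$. On both $U_i$ and $D_i^\circ\cap\{|v|\le R\}$, we have
$Z'\omega\ge1$ where $\omega\ge\omega_0$, and $Z'|v|^2>0$ where $|v|=R$. So the flow
of $-Z'$ retracts each of these sets, $K$-equivariantly, onto its intersection with
\[
\mathcal N=\{\omega\le\omega_0,\ |v|\le R\}\subset\cY .
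\]
The set $\mathcal N$ is proper over a small disc in the $t$-line and meets $\cY_0$
only in $D_i^\circ$. The fields $H$ and $E$ show that $t$ is a submersion on its
faces and on its corner. By Ehresmann's theorem, its fibers over $0$ and $\epsilon$
are $K$-equivariantly diffeomorphic. The lemma now follows from the choice of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-index}]
We may take $\xi=\xi_1$. Lemmas \ref{lem-localize}, \ref{lem-local} and
\ref{lem-retract} give
\[
\ind(S_1,U)=\sum_{i\in J_1}\ind(S_{s_0},U_i)=\sum_{i\in J_1}\Eu(K\bs D_i^\circ).
\]
By Proposition \ref{prop-arcs}, this equals $\Eu(\Sp_\gamma)$.
\end{proof}

\section{Thimbles transported along segments}\label{sec-segments}

We return to the setting of Section \ref{sec-statement}. For $n\in\tW$ over
$w\in W$, put $b_n=(n,\beta_w)\in\tB$. Note that $xb_n=b_{xn}$ for $x\in I$.

\begin{lemma}\label{lem-vanish}
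If $n\notin I$, then $\Theta(b_n)=0$.
\end{lemma}

\begin{proof}
The class $\varpi b_nu_0$ is obtained by transporting a large disc in $G_+$ along
\eqref{eq-broken} and then applying $n$. At the start, $\Re l\ge|c_0|^2$ on the disc.
The path has length less than $2|c_0|$. So Proposition \ref{prop-length} gives
$\Re l>-|c_0|^2$ on the transported disc. But $\Re l\le-|c_0|^2$ on the cycle that
defines $u^\vee$, by \eqref{eq-thimble}. Hence the two cycles are disjoint.
\end{proof}

\begin{lemma}\label{lem-independent}
The classes $b_nu_0$, for $n\in\tW-I$, are linearly independent.
\end{lemma}

\begin{proof}
Call a disc representing a class in $M(c)$ \emph{ascending from $g_0\in\tW$} if
$\Re l(gc)$ attains its minimum on the disc only at the interior point $g_0$, and
does so non-degenerately. Filter $M(c)$ by the superlevel sets of $\Re l$. All
critical points have index $d$, so the associated graded space is the direct sum of
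the local Morse groups. A disc ascending from $g_0$ generates the summand of $g_0$.
Hence discs ascending from distinct points are linearly independent.

Let $y\in C$ be such that the segment $[c_0,y]$ lies in $C^{reg}$. We claim that the
transport of $u_0$ along this segment is ascending from $1$. Within the cone over
the segment, the path is homotopic to one that goes out to $uc_0$, for $u$ large,
then to $c=y+uc_0$, and then straight to $y$.

Let $D_0\subset G_+$ be a sublevel disc representing $u_0$. Since $c/u$ is close to
$c_0$, the same disc represents the transport of $u_0$ to $M(c)$. The point $1$ is
still critical, so $D_0$ is ascending from $1$. On $\partial D_0$, the function
$\Re l$ exceeds its minimum by an amount that tends to infinity with $u$.

Now transport $D_0$ from $c$ to $y$. The point $1$ stays fixed, and $\Re l$ decreases
there by exactly $u|c_0|^2$. By Proposition \ref{prop-length}, it decreases by at
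most $u|c_0|^2$ at every other point. This proves the claim.

Take $y=-w^{-1}c_1$ and apply $n$. We find that the image of $b_nu_0$ under
$M(c_0)\cong M(-c_0)\cong M(-c_1)$ is ascending from $n^{-1}$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (i)]
By Proposition \ref{prop-truncate}, we may assume that $\gamma$ is a Laurent
polynomial. Lift a small circle to the covering $G\times C^{reg}$, so that
\[
\gamma(\epsilon\exp(\bi\theta))=h(\theta)c(\theta),\qquad0\le\theta\le2\pi .
\]
By Proposition \ref{prop-class}, we may take $c_0=c(0)$. Then $b_\gamma$ is
represented by the path $c$ together with $n=h(0)^{-1}h(2\pi)$. Since
$f(\gamma)\in Q(\cO)$, the path $c$ comes from a convergent Puiseux series without
negative powers. So $|c|\le m$ for some $m$ independent of $\epsilon$, and $|c'|$ and
the length $\lambda$ are $o(1)$.

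Let $v'$ be the orthogonal projection of $v=gh(\theta)c(\theta)$ to $\Lg\cdot v$. The
vector $v-v'$ is the horizontal lift of $c(\theta)\in C$. So $|v-v'|\le m$, by the
estimate in the proof of Proposition \ref{prop-length}.

Let $\xi$ be the sum of the horizontal lift of $\partial_\theta$ and the vertical
field $-\bi\delta v'$. Then
\[
\xi v=-\bi\delta v'+o(1),\qquad
\Im\langle\xi v,v\rangle\le-\delta(|v|^2-m^2)+o(1).
\]
So $\xi$ is admissible for large $R$, for $\Lambda>2R$, and for small $\epsilon$.

If $v(\theta)$ is a trajectory of $\xi$, then $\exp(\bi\delta\theta)v(\theta)$ is
horizontal. Hence right translation by $h(0)$ conjugates $S_\xi$ to the map $S_\eta$
of Section \ref{sec-prelim}, with $\eta=2\pi\delta$. We may assume that
$R>\pi(m+1)$ and $\lambda\le\eta$. By Lemma \ref{lem-theta}, all fixed points then
lie in $U$, and $\ind(S_\xi,U)=\Theta(b_\gamma)$. Theorem \ref{thm-index} completes
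the proof.
\end{proof}

\begin{cor}\label{cor-I}
We have $\Theta(1)=1$, and $\Theta(x)=0$ for $x\in I-\{1\}$.
\end{cor}

\begin{proof}
Apply part (i) to the loop $\gamma_x=\lambda_x(s)c_0$ of \eqref{eq-gamma-n}. The orbit
map of $c_0$ is finite. So $g\gamma_x\in V(\cO)$ if and only if $h=g\lambda_x(s)$
lies in $G(\bC[[s]])$. We have $h(\zeta s)=h(s)x$, and setting $s=0$ forces $x=1$.
Thus the fiber is empty for $x\ne1$, and it is a point for $x=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-basis} and Theorem \ref{thm-main} (ii)]
Extend $\Theta$ linearly to $\bC[\tB]$. It is a trace, by Proposition
\ref{prop-class}. By part (i), the sum in part (ii) equals
\[
\Theta_\chi(\beta):=|I|\,\Theta(\pi_\chi\tilde r(\beta))
=|I|\,\Theta(\pi_\chi\tilde r(\beta)\pi_\chi).
\]
We compute $\Theta_\chi$ on all of $B_W$. If $\beta\notin B^\chi$, then
$\pi_\chi\tilde r(\beta)\pi_\chi=0$, so $\Theta_\chi(\beta)=0$. For $\beta\in B^\chi$,
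we have
\[
\Theta_\chi(\beta)=|I|\,u^\vee\big(\varpi\,\mu(\beta)u_\chi\big),\qquad
u_\chi=\pi_\chi u_0 .
\]
By Lemma \ref{lem-vanish} and Corollary \ref{cor-I},
\begin{equation}\label{eq-delta}
\Theta_\chi(\beta_1)=1,\qquad\Theta_\chi(\beta_w)=0\quad(w\ne1).
\end{equation}
Together with Lemma \ref{lem-independent}, this shows that the vectors
$\mu(\beta_w)u_\chi$, for $w\in W_\chi$, are linearly independent.

Let $M_0$ be the span of $\mu(B^{\chi,0})u_\chi$. It equals $\cH_\chi u_\chi$, where
$\cH_\chi$ acts through $\rho_\chi^{-1}\mu$. It contains $|W_\chi^0|$ of the
independent vectors, and $\dim\cH_\chi=|W_\chi^0|$. So $\cH_\chi\to M_0$ is an
isomorphism, and the elements $\varphi(\beta_w)$, for $w\in W_\chi^0$, form a basis of
$\cH_\chi$.

By \eqref{eq-delta}, the linear form $z\mapsto|I|\,u^\vee(\varpi zu_\chi)$ on
$\cH_\chi$ is the coefficient of $1$ in this basis. Hence
\[
\Theta_\chi(\beta)=\rho_\chi(\beta)\tr_\chi(\varphi(\beta)),\qquad\beta\in B^{\chi,0}.
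\]
The left side is a class function and does not involve $c_1$. This proves
Proposition \ref{prop-basis}.

Finally, let $\beta$ lie over $w\in W_\chi-W_\chi^0$. The space $\mu(\beta)M_0$ has
dimension $|W_\chi^0|$. It contains the independent vectors $\mu(\beta_{w'})u_\chi$,
for $w'\in wW_\chi^0$, so these vectors span it. In particular, $\mu(\beta)u_\chi$ is
a linear combination of them. None of the $w'$ equals $1$. So $\Theta_\chi(\beta)=0$,
by \eqref{eq-delta}.
\end{proof}

\section{Rank one and split symmetric pairs}\label{sec-examples}

\subsection{Rank one}

Suppose that $\dim C=1$. Then $W$ is cyclic of order $n_\alpha$, the group $B_W$ is
generated by $\sigma=\sigma_\alpha$, and the arc $a=t^k$ has braid $\sigma^k$. Let
$\mathsf E_k$ be the sum in Theorem \ref{thm-main} (ii) for this arc.

\begin{cor}\label{cor-rank-one}
We have
\[
\sum_{k\ge0}\mathsf E_kz^k=\frac1{z^{n_\alpha}R_{\chi,\alpha}(z^{-e_\alpha})}.
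\]
\end{cor}

\begin{proof}
The segment braids are the $\sigma^{-j}$ with $0\le j<n_\alpha$. So the sequence
$\Theta_\chi(\sigma^k)$ equals $1$ at $k=0$ and vanishes for $-n_\alpha<k<0$. It
satisfies the linear recurrence with characteristic polynomial
$R_{\chi,\alpha}(z^{e_\alpha})$.
\end{proof}

Read backwards, the corollary recovers the Hecke polynomial from finitely many Euler
characteristics.

\begin{example}
Here is an independent check. Let $SL_2$ act on binary cubic forms, so that $|W|=4$
and $|I|=3$, and take $\chi=1$. Then $\mathsf E_k$ is $6$ times the orbifold Euler
characteristic of the space of cubic $\cO$-algebras with discriminant of valuation
$k$.

In a cubic \'etale algebra with $j$ totally ramified factors, the orders are counted
by colength by the series $(1+y)^j/((1-y^2)(1-qy^3))$; see \cite{DW}. Put $q=1$ and
$y=z^2$, and sum over the three cubic \'etale $F$-algebras. This gives
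\[
\frac{(1+z^2)^3+3z(1+z^2)^2+2z^2(1+z^2)}{(1-z^4)(1-z^6)}
=\frac1{(1-z)^2(1-z+z^2)} .
\]
This is the inverse of a polynomial of degree $|W|$, as Corollary
\ref{cor-rank-one} requires.
\end{example}

\subsection{Split symmetric pairs}

Suppose that $W$ is a real reflection group. Take $c_0$ real and
$c_1=\exp(-\bi\eta)c_0$, with $\eta>0$ small. Then $\beta_w$ is homotopic to the real
segment from $c_0$ to $w^{-1}c_0$, pushed clockwise around each wall that it meets.
So the segment braids are the inverses of the positive lifts $\sigma_w$ of the
elements of $W$. Thus $\tr_1(\sigma_w^{-1})=0$ for $w\ne1$, which characterizes the
usual trace with respect to the generators $\sigma_\alpha^{-1}$.

Now let $G|V$ come from a split symmetric pair, with $W$ irreducible of rank $N$. In
each rank one representation, $\bC^*$ acts with two opposite non-zero weights. There
$\mathsf E_k=k+1$, so $R_{1,\alpha}=(z-1)^2$. The substitution
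$T_\alpha=-\sigma_\alpha^{-1}$ identifies $\cH_1$ with the Iwahori--Hecke algebra of
$W$ at $q=-1$.

\begin{cor}
For a split symmetric pair and an arc with braid $\beta$, the sum
$\sum_n\Eu(\Sp_{\gamma_n})$ is the coefficient of $T_1$ in the expansion of $\beta$ in
the standard basis $\{T_w\}$ of the Iwahori--Hecke algebra at $q=-1$.
\end{cor}

For example, let $d_1\le\dots\le d_N=h$ be the degrees of $W$, and let $k$ be a
positive integer prime to $h$. The arc $a=(0,\dots,0,t^k)$ has as its braid the
$k$-th power of the positive lift of a Coxeter element. The trace of this braid at
generic $q$ is computed in \cite{GLTW}. Specializing that formula gives
\[
\sum_n\Eu(\Sp_{\gamma_n})
=2^N\lim_{q\to-1}\ \prod_{i=1}^N\frac{1-q^{k+d_i-1}}{1-q^{d_i}} .
\]

\end{document}
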